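\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calA}{\mathcal A}
\newcommand{\calV}{\mathcal V}
\newcommand{\calS}{\mathcal S}
\newcommand{\cc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ind}{\mathbb I}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ent}{Ent}

\title[Exponential and quantile hedging under small transaction costs]
{Scaling Limits for Exponential and Quantile Hedging under Small Transaction Costs}
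\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Black--Scholes model with $d$ stocks and proportional transaction costs of size $\eps$. For path-dependent European options and risk aversion $\ell/\eps^2$, we prove that exponential utility indifference prices converge to the value of a penalized volatility control problem. The limit in this regime was known for vanilla options only. We also find the limit of the least capital with which a solvent investor can cover the option outside an event of probability $e^{-r/\eps^2}$. It is given by the same control problem, with the penalty turned into an almost sure constraint. For a call option and every $r>0$, this capital is strictly below the bound obtained from the Barles--Soner equation. The proofs use duality and martingale methods.

\medskip
\noindent{\bf AMS Classification:} 91G20, 60F10, 60F17, 93E20

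\noindent{\bf Keywords:} Transaction costs, utility indifference, quantile hedging, large deviations, volatility control
\end{abstract}

\maketitle

\section{Introduction}

Proportional transaction costs, however small, make perfect hedging useless in the Black--Scholes model: the cheapest way to super-replicate a call option is to buy the stock \cite{SSC}. The seller of an option must therefore accept some risk, and the question is how the price depends on the amount accepted.

We answer this question for path-dependent options on several stocks, when the cost $\eps$ is small and the seller accepts very little risk. We measure risk in two ways, by exponential utility with risk aversion $\ell/\eps^2$, and by requiring that the hedge fails with probability at most $e^{-r/\eps^2}$. In both cases we identify the limit of the price as $\eps\downarrow0$.

This regime was discovered by Barles and Soner \cite{BS}, in the utility based framework of \cite{HN,DPZ}. They showed that the indifference price of a call option converges to the solution of a nonlinear Black--Scholes equation, and they deduced an upper bound for the probability of missing the hedge. Hynd \cite{H} extended the convergence to vanilla options on several stocks, and \cite{ARS} applied the result of \cite{BS} to large positions. The proofs in \cite{BS,H} use viscosity solutions and need a Markovian payoff. To the best of our knowledge, two problems have remained open. The first is to find the limit for path-dependent options. The second is to find the true exponential order of the minimal probability of missing the hedge, which was unknown even for a call option. Theorems \ref{thm.1} and \ref{thm.2} solve these problems. Theorem \ref{thm.3} recovers the Barles--Soner nonlinearity, and shows that for a call option the bound provided by exponential utility is never sharp.

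Most of the literature on small costs keeps the preferences fixed. The price then tends to the frictionless one, and the object of study is the first correction; see \cite{WW,KM,PR} for indifference prices and \cite{BMS} for expected loss constraints. Quantile hedging was introduced in \cite{FL}, and \cite{Ba} treats it for a fixed level of costs. The idea that vanishing costs leave a modified volatility in the dual problem is due to Kusuoka \cite{Ku}, who studied super-replication in binomial models. Our limit for quantile hedging resembles the conservative hedging of Mykland \cite{My}, where a bound on the cumulative variance is imposed by the modeller. Here the volatility is known and constant, and the constraint is produced by the friction.

Our method comes from Cohen and Dolinsky \cite{CD}, who treated a different friction, namely trading on a time grid in the Bachelier model; see also \cite{DZ1,DZ2}. They pass to the dual problem and bound its entropy term, on each short interval, by the least entropy that can generate the given variance. This least entropy is the penalty in the limiting volatility control problem, and the extremal laws are pasted together to give the opposite bound.

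Two difficulties arise when this plan is applied to transaction costs. First, the dual constraint holds at all times, so there is no one-period problem with a Gaussian solution. We replace it by a long-run problem, in the manner of homogenization: what is the least entropy per unit time needed to keep a Brownian motion within a fixed distance of a martingale with a prescribed covariance? The properties of the answer are collected in Lemma \ref{lem.G}. Second, an entropy bound controls the penalty only in expectation, and quantile hedging requires a bound along each path. To obtain one we apply duality a second time, on the short intervals (Lemma \ref{lem.test}). This yields a family of exponential supermartingales. Their maximum, on the logarithmic scale, has the right tail under the market measure and dominates the accumulated penalty under every consistent price system.

Section \ref{sec:2} describes the market and states the results. Section \ref{sec:3} contains the duality and the limit theorem for the dual problem (Theorem \ref{thm.4}), from which we derive Theorems \ref{thm.1} and \ref{thm.2}. We prove Theorem \ref{thm.4} in Section \ref{sec:4} and Theorem \ref{thm.3} in Section \ref{sec:5}.

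\section{The market and the main results}\label{sec:2}

Let $W$ be a standard $d$-dimensional Brownian motion on $(\Omega,\calF,\PP)$, with augmented filtration $(\calF_t)_{t\ge0}$. Fix a maturity $T>0$ and an invertible matrix $\sigma$, and put $B:=\sigma W$ and $\Sigma:=\sigma\sigma^\top$. Products, quotients, exponentials and logarithms of vectors are taken coordinatewise. We write $x\cdot y$ for the scalar product, $\one:=(1,\dots,1)$, $\diag a$ for the vector of diagonal entries of a matrix $a$, and $\|\cdot\|$ for the uniform norm of a path. The interest rate is zero and the stock prices are
\[
S_t=S_0\exp(B_t+\mu t),\qquad S_0\in(0,\infty)^d,\quad \mu\in\R^d .
\]
Let $K\subset\R^d$ be compact and convex with $0$ in its interior, and let $h(v):=\max_{y\in K}y\cdot v$. Moving the amounts of money $v=(v^1,\dots,v^d)$ into the stocks costs $\eps h(v)$. The costs in \cite{BS,H} correspond to $K=[-1,1]^d$.

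A strategy is an adapted c\`adl\`ag process $\gamma$ of finite variation with $\gamma_{0-}=0$, which gives the numbers of shares held. Its liquidation value is
\[
V^\gamma_t:=\gamma_t\cdot S_t-\eps h(-S_t\gamma_t)-\int_{[0,t]}S_u\cdot d\gamma_u-\eps\int_{[0,t]}h\Big(S_u\frac{d\gamma_u}{d|\gamma|_u}\Big)d|\gamma|_u .
\]
The set $\calA$ of admissible strategies consists of those for which $\inf_{t\le T}V^\gamma_t\ge-C(1+\|S\|)$ for some constant $C$. The option pays $f(S)$, where $f:C([0,T];(0,\infty)^d)\to\R$ is continuous. For $\ell>0$, its certainty equivalent price and its utility indifference price are
\[
c_\eps(f,\ell):=\frac{\eps^2}{\ell}\log\inf_{\gamma\in\calA}\E_\PP\Big[\exp\Big(\frac{\ell}{\eps^2}\big(f(S)-V^\gamma_T\big)\Big)\Big],
\qquad \pi_\eps(\ell):=c_\eps(f,\ell)-c_\eps(0,\ell).
\]
For $f\ge0$ and $r>0$, its quantile hedging price is
\[
q_\eps(r):=\inf\Big\{x\ge0:\ \exists\gamma\ \text{ with }\ x+V^\gamma_t\ge0\ \ \forall t\le T,\quad \PP\big(x+V^\gamma_T<f(S)\big)\le e^{-r/\eps^2}\Big\}.
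\]

We now define the penalty. A \emph{cell} $\cc=(\rho,\Q,m)$ consists of a bounded stopping time $\rho>0$, a probability measure $\Q\ll\PP$ on $\calF_\rho$ with $\Ent(\Q):=\E_\Q[\log (d\Q/d\PP)]<\infty$, and a continuous $\Q$-martingale $m$ on $[0,\rho]$ such that
\[
m_t-B_t\in K,\qquad 0\le t\le\rho,\quad\Q\text{-a.s.}
\]
By Girsanov's theorem under finite entropy (see \cite{Le}), there is a process $\psi$ such that
\begin{equation}\label{girsanov}
w:=W-\int_0^\cdot\psi_tdt\ \text{ is a $\Q$-Brownian motion on $[0,\rho]$},\qquad \Ent(\Q)=\frac12\E_\Q\int_0^\rho|\psi_t|^2dt .
\end{equation}
In particular $m$ is square integrable. The duration, covariance rate and entropy rate of $\cc$ are
\[
\tau(\cc):=\E_\Q[\rho],\qquad a(\cc):=\frac{\E_\Q[\langle m\rangle_\rho]}{\tau(\cc)},\qquad e(\cc):=\frac{\Ent(\Q)}{\tau(\cc)} .
\]
For a positive semidefinite matrix $a$ and a symmetric matrix $\Gamma$, set
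\[
G(a):=\inf\Big\{\liminf_{n\to\infty}e(\cc_n):\ \tau(\cc_n)\to\infty,\ a(\cc_n)\to a\Big\},\qquad
H(\Gamma):=\sup_{a}\Big\{\tfrac12\tr(\Gamma a)-G(a)\Big\}.
\]
We will see that $G$ is convex, grows quadratically and vanishes only at $\Sigma$.

Let $\calV$ be the class of progressively measurable processes $(a_t)_{t\le T}$ of positive semidefinite matrices for which $\int_0^T|a_t|^2dt$ is bounded. Each may be defined on its own filtered probability space, with a filtration $(\calG_t)$ and a $(\calG_t)$-Brownian motion $w$. For $a\in\calV$ put
\[
S^{(a)}_t:=S_0\exp\Big(\int_0^t\sqrt{a_u}\,dw_u-\frac12\int_0^t\diag a_u\,du\Big),\qquad I(a):=\int_0^TG(a_t)\,dt .
\]
Recall that a continuous local martingale that starts at $0$ and has bracket $\int a_t\,dt$ can be written as $\int\sqrt{a_t}\,dw_t$ on an extension of its space.

\begin{thm}\label{thm.1}
Assume that there are a finite $\R^d$-valued measure $\nu$ and a finite positive measure $\nu'$ on $[0,T]$ such that, for every $\eta>0$ and a suitable constant $C_\eta$,
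\begin{equation}\label{growth}
\Big|f(s)-\int s_t\cdot\nu(dt)\Big|\le C_\eta+\eta\int|s_t|\,\nu'(dt)\qquad\text{for all paths }s .
\end{equation}
Then for every $\ell>0$,
\[
\lim_{\eps\downarrow0}c_\eps(f,\ell)=\lim_{\eps\downarrow0}\pi_\eps(\ell)=\pi(\ell):=\sup_{a\in\calV}\E\Big[f\big(S^{(a)}\big)-\frac1\ell I(a)\Big].
\]
\end{thm}

\begin{thm}\label{thm.2}
Assume that $0\le f(s)\le C(1+\|s\|^C)$ for some constant $C$. Then for every $r>0$,
\[
\lim_{\eps\downarrow0}q_\eps(r)=q(r):=\sup\Big\{\E\big[f\big(S^{(a)}\big)\big]:\ a\in\calV,\ I(a)\le r\ \text{ a.s.}\Big\},
\]
and the supremum is attained.
\end{thm}

For one stock the penalty can be computed. Let $\calS:\R\to(-1,\infty)$ be the inverse of the increasing bijection
\begin{equation}\label{defS}
(-1,\infty)\ni s\longmapsto s^3\Big(\int_0^1\frac{1-x^2}{1+s(1-x^2)}\,dx\Big)^2 .
\end{equation}
This map equals $\big(\sqrt s-\operatorname{arsinh}(\sqrt s)/\sqrt{1+s}\big)^2$ for $s>0$ and $-\big(\arcsin(\sqrt{-s})/\sqrt{1+s}-\sqrt{-s}\big)^2$ for $s<0$. Thus $\calS$ is the function of \cite{BS}, in the implicit form given in \cite{CNPP}. It solves $\calS'(\Gamma)=(1+\calS)/(2\sqrt{\Gamma\calS}-\Gamma)$ with $\calS(0)=0$.

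\begin{thm}\label{thm.3}
Let $d=1$ and $K=[-1,1]$.
\begin{enumerate}
\item[(i)] We have $H(\Gamma)=\frac12\sigma^2\Gamma\big(1+\calS(\Gamma)\big)$ and $G(a)=\sup_{\Gamma}\{\frac12\Gamma a-H(\Gamma)\}$.
\item[(ii)] Let $f(s)=(s_T-\kappa)^+$ with $\kappa>0$. Then $q$ is strictly increasing, and
\begin{equation}\label{gap}
q(r)<\inf_{\ell>0}\Big\{\pi(\ell)+\frac r\ell\Big\}\qquad\text{for every }r>0 .
\end{equation}
\end{enumerate}
\end{thm}

We add three comments on these results.

\begin{rem}
Let $p_\eps(x)$ be the least failure probability for a solvent investor with capital $x$. If $q(r_1)<x<q(r_2)$, then Theorem \ref{thm.2} gives $e^{-r_2/\eps^2}\le p_\eps(x)\le e^{-r_1/\eps^2}$ for small $\eps$. For the call option it follows that
\[
\lim_{\eps\downarrow0}\,-\eps^2\log p_\eps(x)=\sup\{r:\ q(r)<x\},\qquad q(0+)<x<q(\infty).
\]
By Markov's inequality, a nearly optimal exponential hedge fails with probability at most $\exp(-\ell(x-\pi(\ell)-o(1))/\eps^2)$. The capital at which this bound reaches the exponent $r$ is the right-hand side of \eqref{gap}. It is too large because the multiplier $1/\ell$ enforces the constraint $I(a)\le r$ only on average.
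\end{rem}

\begin{rem}
Condition \eqref{growth} holds for all bounded payoffs, for calls and puts on averages over stocks and dates, and for all the payoffs in the convergence theorem of \cite{H}. It excludes uncapped lookback calls and exchange options, which are covered by Theorem \ref{thm.2} only. For a vanilla option on one stock, the Bellman equation associated with $\pi(\ell)$ is $\Psi_t+\ell^{-1}H(\ell s^2\Psi_{ss})=0$. By Theorem \ref{thm.3}(i) this is the Barles--Soner equation.
\end{rem}

\begin{rem}
One may also value the terminal position at $S_T$ with no liquidation cost, as in \cite{H}. The limits are the same. Indeed, the change can only lower the prices, and the martingales used for the lower bounds in Section \ref{sec:43} satisfy $M_T=S_T$.
\end{rem}

\section{Duality and the limit of the dual problem}\label{sec:3}

We need duality for two markets, and treat them together. Let $(X,\Lambda)$ be either $(S,\eps S)$ or $(B,\one)$, and let $\rho$ be a bounded stopping time such that $X$ is bounded on $[0,\rho]$. A \emph{price system} on $[0,\rho]$ is a pair $(\Q,M)$, where $\Q\ll\PP$ is a probability measure on $\calF_\rho$ with finite entropy and $M$ is a continuous $\Q$-martingale with $M_t\in X_t+\Lambda_tK$ for $t\le\rho$. For $(B,\one)$, price systems are cells.

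A \emph{simple strategy} is a family $\phi=(\phi_t)_{t\ge0}$ of bounded $\calF_{t\wedge\rho}$-measurable vectors, which vanish for all but finitely many deterministic $t$. The order $\phi_t$ is executed at $t\wedge\rho$ and the position is closed at $\rho$. The gain is
\[
v(\phi):=\sum_t\Big(\phi_t\cdot(X_\rho-X_{t\wedge\rho})-h(\Lambda_{t\wedge\rho}\phi_t)\Big)-h\Big(-\Lambda_\rho\sum_t\phi_t\Big).
\]
If $(X,\Lambda)=(S,\eps S)$ and $\rho\le T$, then $\gamma_u:=\ind_{\{u<\rho\}}\sum_{t\le u}\phi_t$ has a bounded value process, and $V^\gamma_T\ge v(\phi)$ because $h$ is subadditive.

Duality results of the following kind are well known; see, e.g., \cite{Bo}. We prove the version with simple strategies, since this restriction is used later. We denote by $\hat\Q\sim\PP$ the martingale measure for $S$ on $\calF_{T+1}$.

\begin{prop}\label{prop.dual}
Let $\xi$ be bounded and $\calF_\rho$-measurable. The suprema below run over the price systems on $[0,\rho]$.
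\begin{enumerate}
\item[(i)] $\displaystyle\inf_\phi\log\E_\PP\big[e^{\xi-v(\phi)}\big]=\sup_{(\Q,M)}\big\{\E_\Q[\xi]-\Ent(\Q)\big\}$.
\item[(ii)] Let $(X,\Lambda)=(S,\eps S)$, $\rho\le T$ and $\xi\ge0$. For every $x>\sup_{(\Q,M)}\E_\Q[\xi]$ and $\delta>0$ there is a strategy with $x+V^\gamma\ge0$ on $[0,T]$ and $\PP(x+V^\gamma_T<\xi)\le\delta$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $\mathcal D$ be the convex set of pairs $(Z,U)\in L^1(\calF_\rho;\R\times\R^d)$ with $Z\ge0$, $\E_\PP[Z]=1$, $\E_\PP[Z\log Z]<\infty$ and $U\in ZK$. Define
\[
\mathcal L(Z,U;\phi):=\E_\PP[Z\xi-Z\log Z]-\sum_t\E_\PP\Big[\phi_t\cdot\big(Z(X_\rho-X_{t\wedge\rho})+\Lambda_\rho U\big)-Zh(\Lambda_{t\wedge\rho}\phi_t)\Big].
\]
Maximizing first over $U$ and then over $Z$ gives $\sup_{\mathcal D}\mathcal L(\cdot\,;\phi)=\log\E_\PP[e^{\xi-v(\phi)}]$.

Now fix $(Z,U)$, and put $d\Q=Zd\PP$ and $M_t:=\E_\Q[X_\rho+\Lambda_\rho U/Z\mid\calF_{t\wedge\rho}]$. The process $M$ is a quotient of Brownian martingales, so it is $\Q$-a.s.\ continuous. The sum in $\mathcal L$ equals
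\[
\sum_t\E_\Q\big[\phi_t\cdot(M_t-X_{t\wedge\rho})-h(\Lambda_{t\wedge\rho}\phi_t)\big].
\]
It is positively homogeneous in $\phi$, and it is nonpositive for all $\phi$ exactly when $(\Q,M)$ is a price system. Hence $\inf_\phi\mathcal L$ equals $\E_\Q[\xi]-\Ent(\Q)$ in this case, and $-\infty$ otherwise. Every price system arises in this way, so it remains to show that $\inf_\phi\sup_{\mathcal D}\mathcal L\le\sup_{\mathcal D}\inf_\phi\mathcal L$.

The function $\mathcal L$ is concave in $(Z,U)$ and convex in $\phi$. Let $\alpha>\sup_{\mathcal D}\inf_\phi\mathcal L$. The sets $\{\mathcal L(\cdot\,;\phi)\ge\alpha\}$ are convex, closed in $L^1$ by Fatou's lemma, and uniformly integrable because the entropy is bounded on them. So they are weakly compact. Their intersection is empty, and therefore $\min_{i\le n}\mathcal L(\cdot\,;\phi^i)<\alpha$ on $\mathcal D$ for some $\phi^1,\dots,\phi^n$. By concavity and separation in $\R^n$, there are convex weights $\lambda_i$ with $\sum_i\lambda_i\mathcal L(\cdot\,;\phi^i)\le\alpha$ on $\mathcal D$. Then $\mathcal L(\cdot\,;\sum_i\lambda_i\phi^i)\le\alpha$, as required.

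(ii) Let $x_0:=\sup\E_\Q[\xi]\ge0$. Applying (i) to $n\xi$ and dividing the strategy by $n$, we get strategies $\gamma^n$ whose value processes $V^n$ are bounded and satisfy $\E_\PP[e^{n(\xi-x_0-V^n_T)}]\le2$. Thus $(\xi-x_0-V^n_T)^+\to0$ in $L^2(\PP)$, and so in $L^1(\hat\Q)$.

For a fixed $y\in K$, the value of the portfolio at the prices $S(\one+\eps y)$ is a stochastic integral with respect to these prices minus an increasing process. It is therefore a $\hat\Q$-supermartingale. The process $V^n$ is the infimum of these values over a countable dense subset of $K$, so it is a $\hat\Q$-supermartingale too. Let $\tau_n:=\inf\{t:x+V^n_t\le0\}$. Doob's inequality gives
\[
\hat\Q(\tau_n\le T)\le\frac{\E_{\hat\Q}[(x_0+V^n_T)^-]}{x-x_0}\longrightarrow0 .
\]
The strategy $\gamma^n\ind_{[0,\tau_n)}$ has the value $V^n$ before $\tau_n$ and the value $V^n_{\tau_n-}\ge-x$ from then on, where $V^n_{0-}=0$. It fails with probability at most $\PP(\tau_n\le T)+\PP(x+V^n_T<\xi)$, which tends to zero.
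\end{proof}

A price system for $(S,\eps S)$ on $[0,\zeta]$, with $\zeta\le T$, will be continued to $[0,T+1]$ as follows: after $\zeta$, the stocks follow their $\hat\Q$-dynamics and $M/S$ is constant. Then $M$ is still a martingale with $M/S\in\one+\eps K$.

The next theorem is the core of the paper. It says that on the scale $\eps^{-2}$, the logarithmic cost of a scenario with covariance process $a$ is $I(a)$, path by path.

\begin{thm}\label{thm.4}
\emph{(i)} Let $r>0$. For all small $\eps$ there are a stopping time $\zeta_\eps\le T$, with $S$ bounded on $[0,\zeta_\eps]$, and an $\calF_{\zeta_\eps}$-measurable random variable $J_\eps\in[0,r]$, with $J_\eps=r$ on $\{\zeta_\eps<T\}$, such that
\begin{equation}\label{tail}
\PP(J_\eps\ge x)\le\tfrac12e^{-x/\eps^2},\qquad 0<x\le r,
\end{equation}
and the following holds. Let $\eps_n\downarrow0$, and let $(\Q_n,M^n)$ be price systems for $(S,\eps_nS)$ on $[0,\zeta_{\eps_n}]$. Then $\sup_n\E_{\Q_n}[\|S\|^p]<\infty$ for all $p\ge1$. Along a subsequence, the laws of $(S,J_{\eps_n})$ under $\Q_n$ converge to the law of a pair $(S^{(a)},J)$ with $a\in\calV$ and $I(a)\le J$ a.s.

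\emph{(ii)} Let $a\in\calV$. On an extension of its probability space there are positive continuous processes $S^\eps$ and integrable random variables $I_\eps$ such that
\[
\|S^\eps-S^{(a)}\|\to0\ \text{ in probability},\qquad \E\big[(I_\eps-I(a))^+\big]\to0 .
\]
For small $\eps$, the law of $S^\eps$ is the law of $S$ under a measure $\Q_\eps\ll\PP$ with $\E_{\Q_\eps}[V^\gamma_T]\le0$ for all $\gamma\in\calA$, and
\begin{equation}\label{change}
\E_\PP[\Phi(S)]\ge\E\big[\Phi(S^\eps)e^{-I_\eps/\eps^2}\big]\qquad\text{for all measurable }\Phi\ge0 .
\end{equation}
\end{thm}

We close the section by deducing the two limit theorems. Since $S$ generates the filtration, we can regard $V^\gamma_T$ as a function of $S$.

\begin{proof}[Proof of Theorem \ref{thm.1}]
It is enough to treat $c_\eps(f,\ell)$, because the claimed limit is zero for $f=0$.

We first reduce to bounded payoffs. Choose $D$ with $h(v)\le D\sum_i|v^i|$. Given a finite vector measure $\nu$, put $\nu^i_\eps:=\nu^i+2D\eps|\nu^i|$. Consider the admissible strategy that buys $\nu_\eps([0,T])$ shares at time $0$ and sells $\nu_\eps(dt)$ shares at time $t$. For small $\eps$ the additional shares pay for the costs of the sales. So the terminal value is at least $\int S_t\cdot\nu(dt)-S_0\cdot\nu([0,T])-O(\eps)$. Apply this to $\pm\nu$ and use that $V^\gamma$ is superadditive in $\gamma$. It follows that adding $\int S_t\cdot\nu(dt)$ to the payoff changes $c_\eps$ by $S_0\cdot\nu([0,T])+O(\eps)$. It changes $\pi(\ell)$ by $S_0\cdot\nu([0,T])$. By \eqref{growth}, $f$ lies between the two payoffs $f_\eta(s)+\int s_t\cdot(\nu\pm\eta\one\nu')(dt)$, where $f_\eta$ is $f(s)-\int s_t\cdot\nu(dt)$ truncated at $\pm C_\eta$. By monotonicity we may therefore assume that $0\le f\le F$ for a constant $F$.

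Take $r>\ell F$ in Theorem \ref{thm.4}(i), and let $\xi:=f(S)\ind_{\{\zeta_\eps=T\}}+F\ind_{\{\zeta_\eps<T\}}$. Then $\xi$ is $\calF_{\zeta_\eps}$-measurable and $f(S)\le\xi\le f(S)+FJ_\eps/r$. From \eqref{tail} we have $\E_\PP[e^{J_\eps/\eps^2}]\le1+r/\eps^2$. Hence $\eps^2\Ent(\Q)\ge\E_\Q[J_\eps]-\eps^2\log(1+r/\eps^2)$ for every probability measure $\Q$ on $\calF_{\zeta_\eps}$. Proposition \ref{prop.dual}(i), applied to $\ell\xi/\eps^2$, yields
\[
c_\eps(f,\ell)\le\sup_{(\Q,M)}\Big\{\E_\Q[\xi]-\frac{\eps^2}{\ell}\Ent(\Q)\Big\}\le\sup_{(\Q,M)}\E_\Q\Big[f(S)-\frac{J_\eps}{\ell'}\Big]+o(1),\qquad\frac1{\ell'}:=\frac1\ell-\frac Fr .
\]
By Theorem \ref{thm.4}(i), $\limsup_{\eps}c_\eps(f,\ell)\le\pi(\ell')$. The function $\pi$ is finite and convex in $1/\ell$, hence continuous. Letting $r\to\infty$ gives the upper bound.

Conversely, let $a\in\calV$. For $\gamma\in\calA$, apply \eqref{change} to $\Phi=\exp(\ell(f-V^\gamma_T)/\eps^2)$. Jensen's inequality and $\E_{\Q_\eps}[V^\gamma_T]\le0$ give $c_\eps(f,\ell)\ge\E[f(S^\eps)-I_\eps/\ell]$. Thus $\liminf_\eps c_\eps(f,\ell)\ge\E[f(S^{(a)})-I(a)/\ell]$.
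\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.2}]
Apply Proposition \ref{prop.dual}(ii) on $[0,\zeta_\eps]$ to the bounded claim $f(S)\ind_{\{\zeta_\eps=T\}}$, with $\delta=\frac12e^{-r/\eps^2}$. By \eqref{tail} we have $\PP(\zeta_\eps<T)\le\delta$, and so $q_\eps(r)\le\sup_{(\Q,M)}\E_\Q[f(S)]$. The convergence and the moment bounds in Theorem \ref{thm.4}(i) give $a\in\calV$ with $I(a)\le r$ and
\[
\limsup_{\eps\downarrow0}q_\eps(r)\le\E[f(S^{(a)})]\le q(r).
\]
Both claims will follow once we show that $\liminf_\eps q_\eps(r)\ge\E[f(S^{(a)})]$ for every $a$ with $I(a)\le r$.

The control $a^\theta:=(1-\theta)a+\theta\Sigma$ satisfies $I(a^\theta)\le(1-\theta)r$, and $S^{(a^\theta)}\to S^{(a)}$ in probability as $\theta\downarrow0$. By Fatou's lemma we may thus assume that $I(a)\le r-2\eta$ for some $\eta>0$. Let $x<\E[f(S^{(a)})]$, and choose $F$ with $x<\E[f(S^{(a)})\wedge F]$. Consider any strategy with $x+V^\gamma\ge0$, and let $D$ be the event that it fails. Then
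\[
x\ge\E_{\Q_\eps}[x+V^\gamma_T]\ge\E[f(S^\eps)\wedge F]-F\,\Q_\eps(D).
\]
So $\Q_\eps(D)\ge c>0$ for small $\eps$, with $c$ independent of $\gamma$. By \eqref{change}, for small $\eps$,
\[
\PP(D)\ge e^{-(r-\eta)/\eps^2}\big(c-\E[\ind_{\{I_\eps>r-\eta\}}]\big)>e^{-r/\eps^2}.
\]
Hence $q_\eps(r)\ge x$ for small $\eps$.
\end{proof}

\section{Proof of Theorem \ref{thm.4}}\label{sec:4}

We first study $G$, and then prove parts (i) and (ii) in turn. The letter $C$ denotes constants that may change from line to line and do not depend on $\eps$.

\subsection{The penalty}
Call a cell \emph{closed} if $m_0=0$ and $m_\rho=B_\rho$. Running two closed cells one after the other, independently, gives a closed cell. Under this operation the quantities $\E_\Q[\rho]$, $\E_\Q[\langle m\rangle_\rho]$ and $\Ent(\Q)$ add up.

Every cell can be closed at a bounded cost. Put $y_0:=m_0$ and $y_1:=m_\rho-B_\rho$, which belong to $K$. Before the cell, insert a unit time interval on which $W$ has the drift $-\sigma^{-1}y_0$. After the cell, append a unit interval on which $W$ has the drift $\sigma^{-1}y_1$. On both intervals let $m$ move as the martingale part of $B$. Then $m-B$ goes linearly from $0$ to $y_0$ on the first interval, and from $y_1$ to $0$ on the second, so it stays in $K$. We call the resulting closed cell the \emph{closure}. Its three quantities are
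\begin{equation}\label{closure}
\E_\Q[\rho]+2,\qquad\E_\Q[\langle m\rangle_\rho]+2\Sigma,\qquad\text{and at most }\ \Ent(\Q)+C_0,
\end{equation}
where $C_0:=\max_{y\in K}|\sigma^{-1}y|^2$.

A cell is \emph{regular} if it is the closure of a cell in which $B$ is bounded. In a regular cell, any increment of $B$ is the sum of a bounded term and of Brownian increments within the two added intervals. Therefore $\sup_{t\le\rho}|B_t|$ has all exponential moments, and
\begin{equation}\label{regular}
\E_\Q\big[e^{|B_\rho-B_{t\wedge\rho}|}\,\big|\,\calF_{t\wedge\rho}\big]\le C\qquad\text{for all }t .
\end{equation}

Part (ii) of the next lemma plays the role of the one-period entropy inequality of \cite{CD}.

\begin{lem}\label{lem.G}
\begin{enumerate}
\item[(i)] $G$ is convex and lower semicontinuous. For every $a$ and $\eta>0$ there is a regular cell with $|a(\cc)-a|\le\eta$ and $e(\cc)\le G(a)+\eta$.
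\item[(ii)] For every $\Gamma$ there is a constant $C_\Gamma$ such that all cells satisfy
\[
\Ent(\Q)\ge\E_\Q\big[\tfrac12(m_\rho-m_0)\cdot\Gamma(m_\rho-m_0)-H(\Gamma)\rho\big]-C_\Gamma .
\]
\item[(iii)] On some filtered space, let $w$ be a Brownian motion, $\psi$ a progressively measurable process and $m$ a continuous martingale. Put $\tilde B:=\sigma(w+\int_0^\cdot\psi_udu)$. If for all $t$ we have $m_t-\tilde B_t\in K$, $\E[\langle m\rangle_t]=ta$ and $\E[|\psi_t|^2]=2e$, then $G(a)\le e$.
\item[(iv)] $G(a)=0$ if and only if $a=\Sigma$, and $C^{-1}|a|^2-C\le G(a)\le C(1+|a|^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (iii) and (iv) first, so that $G$ and $H$ are known to be finite.

(iii) By \cite[Proposition 1]{Lh}, the law of $\tilde B$ on $[0,n]$ has entropy at most $ne$ relative to the law of $B$. Let $m'_t$ be the conditional expectation of $m_n$ given $(\tilde B_u)_{u\le t}$. It is continuous, as in the proof of Proposition \ref{prop.dual}, and $m'_t-\tilde B_t\in K$ because $K$ is convex. This defines a cell with $\rho=n$. Since $|m'_t-m_t|\le\operatorname{diam}K$, its covariance rate is $a+O(n^{-1/2})$.

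(iv) The cells with $\Q=\PP$ and $m=B$ give $G(\Sigma)=0$. For any cell, use \eqref{girsanov} and put $N:=m-m_0-\sigma w$. The bounded process $Y:=m-B$ satisfies $dY=dN-\sigma\psi\,dt$. It\^o's formula for $|Y|^2$ and the Cauchy--Schwarz inequality give
\[
\E_\Q[|N_\rho|^2]\le C+C\,\E_\Q\int_0^\rho|\psi_t|dt\le C+C\,\tau(\cc)\sqrt{e(\cc)} .
\]
Since $m_\rho-m_0=\sigma w_\rho+N_\rho$, we obtain $|a-\Sigma|\le C(G(a)^{1/4}+G(a)^{1/2})$. This proves the lower bound, and that $G(a)>0$ for $a\ne\Sigma$.

For the upper bound let $\beta:=\sqrt a-\sigma$ and $\lambda>0$. Let $\chi^1,\dots,\chi^d$ be independent stationary solutions of $d\chi^i=dw^i-\lambda\tan(\lambda\chi^i)dt$. They stay in $(-\frac\pi{2\lambda},\frac\pi{2\lambda})$ and have a density proportional to $\cos^2(\lambda x)$, so $\E[\tan^2(\lambda\chi^i_t)]=1$. Take $\lambda=C(1+|\beta|)$, with $C$ so large that $\beta\chi\in K$. Apply (iii) to $m:=\beta\chi_0+\sqrt a\,w$ and $\tilde B:=m-\beta\chi$, for which $\psi=\lambda\sigma^{-1}\beta\tan(\lambda\chi)$. We get $G(a)\le C|\beta|^2\lambda^2\le C(1+|a|^2)$.

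(i) Take a cell of long duration whose rates nearly attain $(a,G(a))$, and stop it when $B$ leaves a large ball. This does not increase the entropy, and it changes the duration and the covariance by as little as we wish. By \eqref{closure}, the closure of the stopped cell is the required regular cell.

Next, repeating a closed cell makes its duration arbitrarily large and keeps its rates. Together with the previous paragraph, this shows that the epigraph of $G$ is the topological closure of $\{(a(\cc),e):\cc\text{ closed},\ e\ge e(\cc)\}$. Concatenating $n_1$ copies of one closed cell with $n_2$ copies of another gives a dense set of convex combinations of their rates. So the epigraph is closed and convex.

(ii) We have just seen that $G(a(\cc))\le e(\cc)$ for closed cells, so that $\frac12\tr(\Gamma a(\cc))-e(\cc)\le H(\Gamma)$. Apply this to the closure of the given cell. By \eqref{closure}, the claim holds with $C_\Gamma=C_0+2H(\Gamma)-\tr(\Gamma\Sigma)$.
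\end{proof}

By the lemma, $H$ is finite and convex, hence continuous. Using also the Fenchel--Moreau theorem, we have
\begin{equation}\label{conj}
H(0)=0,\qquad H(\Gamma)\ge\tfrac12\tr(\Gamma\Sigma),\qquad G(a)=\sup_{\Gamma\text{ rational}}\big\{\tfrac12\tr(\Gamma a)-H(\Gamma)\big\}.
\end{equation}

\subsection{Upper bound}
Here we prove Theorem \ref{thm.4}(i). For $R\ge1$ let $\rho^R:=R^2\wedge\inf\{t:|B_t|\ge R\}$. The next lemma turns the entropy inequality into a trading strategy.

\begin{lem}\label{lem.test}
For every symmetric $\Gamma$ there is a constant $c(\Gamma)>0$ with the following property. For each $R\ge1$ there is a simple strategy for $(B,\one)$ on $[0,\rho^R]$ whose gain $v^{\Gamma,R}$ satisfies
\[
\E_\PP\Big[\exp\Big(\tfrac12B_{\rho^R}\cdot\Gamma B_{\rho^R}-H(\Gamma)\rho^R-v^{\Gamma,R}-c(\Gamma)R\Big)\Big]\le1 .
\]
\end{lem}

\begin{proof}
Write $\rho=\rho^R$ and $\xi:=\frac12B_\rho\cdot\Gamma B_\rho-H(\Gamma)\rho$. In a cell with this stopping time, $|B_\rho|\le R$ and $|m_\rho-m_0-B_\rho|\le\operatorname{diam}K$. By Lemma \ref{lem.G}(ii), $\E_\Q[\xi]-\Ent(\Q)\le C_\Gamma+C|\Gamma|R$. Now apply Proposition \ref{prop.dual}(i), and take $c(\Gamma)=C_\Gamma+C|\Gamma|+1$.
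\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.4}(i)]
{\it Step 1: Construction of $\zeta_\eps$ and $J_\eps$.}
Let $\Gamma^1,\Gamma^2,\dots$ be a list of the functions on $[0,\infty)$ that vanish on $[T,\infty)$ and that, for some $l$, equal a rational symmetric matrix on each dyadic interval $[jT2^{-l},(j+1)T2^{-l})$. Put $c_i:=\max_tc(\Gamma^i(t))$. For an integer $R$, consider the finitely many strategies of Lemma \ref{lem.test} that belong to $R$ and to the values of $\Gamma^1,\dots,\Gamma^R$. Let $D_R$ be a constant that bounds $|v(\phi)|$ and $\sum_t|\phi_t|$ for all of them. Choose integers $R=R_\eps$ such that
\begin{equation}\label{slow}
R\to\infty,\qquad\eps R^2\to0,\qquad\eps D_R\to0\qquad\text{as }\eps\downarrow0 .
\end{equation}
Set $\rho_0:=0$ and
\[
\rho_k:=(\rho_{k-1}+\eps^2R^2)\wedge\inf\{t>\rho_{k-1}:|B_t-B_{\rho_{k-1}}|\ge\eps R\}.
\]
Write $\Delta_k$ for increments over $[\rho_{k-1},\rho_k]$, and $\Delta_k\rho$ for the length of this interval. The process $B^k_u:=\eps^{-1}(B_{\rho_{k-1}+\eps^2u}-B_{\rho_{k-1}})$ is a copy of $B$ independent of $\calF_{\rho_{k-1}}$, and $\Delta_k\rho=\eps^2\rho^R(B^k)$. For $i\le R$ put $\Gamma^i_k:=\Gamma^i(\rho_{k-1})$, $v^i_k:=v^{\Gamma^i_k,R}(B^k)$ and
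\begin{equation}\label{defU}
U^i_k:=-\eps+\sum_{j=1}^k\Big(\tfrac12\Delta_jB\cdot\Gamma^i_j\Delta_jB-H(\Gamma^i_j)\Delta_j\rho-\eps^2v^i_j-\eps^2c_iR\Big),\qquad U_k:=\max_{i\le R}U^i_k .
\end{equation}
By Lemma \ref{lem.test}, $\exp(U^i_k/\eps^2)$ is a $\PP$-supermartingale in $k$ that starts at $e^{-1/\eps}$. So for small $\eps$ and all $x>0$,
\begin{equation}\label{tail1}
\PP\Big(\sup_kU_k\ge x\Big)\le Re^{-1/\eps}e^{-x/\eps^2}\le\tfrac14e^{-x/\eps^2}.
\end{equation}
Let $\vartheta_k$ be defined as $\rho_k$, with $1$ in place of $R$. Put $n:=\lceil C_r/\eps^2\rceil$, where $C_r$ is so large that for $\eps\le1$,
\begin{equation}\label{tail2}
\PP(\vartheta_n<T)\le e^{T/\eps^2}\big(\E_\PP[e^{-\rho^1}]\big)^n\le\tfrac14e^{-r/\eps^2}.
\end{equation}
Define
\[
\zeta=\zeta_\eps:=T\wedge\vartheta_n\wedge\inf\{\rho_k:U_k\ge r\},\qquad k^*:=\max\{k:\rho_k<\zeta\}.
\]
Let $J_\eps:=r$ on $\{\zeta<T\}$ and $J_\eps:=(U_{k^*})^+$ on $\{\zeta=T\}$. Then $J_\eps$ is $\calF_\zeta$-measurable and
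\begin{equation}\label{UJ}
U_{k^*}\le J_\eps\le r .
\end{equation}
We have $|B|\le n\eps$ on $[0,\zeta]$, and \eqref{tail} follows from \eqref{tail1}--\eqref{tail2}.

{\it Step 2: Moment bounds.}
Let $(\Q,M)$ be a price system on $[0,\zeta]$, continued to $[0,T+1]$. All the estimates below are uniform in $(\Q,M)$. Put
\[
N:=\int_0^\cdot\frac{dM_t}{M_t},\qquad A:=\langle N\rangle,\qquad L:=\log M=L_0+N-\tfrac12\diag A,
\]
and note that $|L-\log S|\le C\eps$. Each coordinate of $M_{\vartheta_k\wedge\zeta}/M_{\vartheta_{k-1}\wedge\zeta}$ is within $C\eps$ of $1$ and has conditional mean $1$. By Taylor's formula, for $p\ge2$ and each coordinate $l$,
\[
\E_\Q[(M^l_\zeta/M^l_0)^p]\le(1+C_p\eps^2)^n\le C_p',\qquad\tfrac12\E_\Q[A^{ll}_\zeta]=\E_\Q[L^l_0-L^l_\zeta]\le Cn\eps^2\le C .
\]
The equality holds by localization, since $L$ is bounded on $[0,\zeta]$. After $\zeta$ we have $dA_t=\Sigma\,dt$. With Doob's inequality we conclude that
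\begin{equation}\label{moments}
\E_\Q[\|S\|^p]\le C_p'',\qquad\E_\Q[\tr A_{T+1}]\le C .
\end{equation}

{\it Step 3: A pathwise inequality.}
Fix $i$. Constants may now depend on $i$, and $o(1)$ stands for random variables that tend to zero in $L^1(\Q)$ as $\eps\downarrow0$. We claim that
\begin{equation}\label{key}
\frac12\int_0^T\tr\big(\Gamma^i(t)\,dA_t\big)-\int_0^TH(\Gamma^i(t))\,dt\le J_\eps+o(1).
\end{equation}
Let $\bar k:=\min\{k:\rho_k\ge T\}$, so that $k^*<\bar k$ and $\rho_{\bar k}\le T+1$. By \eqref{slow}, for $j\le\bar k$ and $t\in[\rho_{j-1},\rho_j]$,
\begin{equation}\label{LB}
\big|(L_t-L_{\rho_{j-1}})-(B_t-B_{\rho_{j-1}})\big|\le C\eps,\qquad|L_t-L_{\rho_{j-1}}|\le C\eps R .
\end{equation}
It\^o's formula gives
\[
\Delta_jL\cdot\Gamma^i_j\Delta_jL-\tr(\Gamma^i_j\Delta_jA)=2\int_{\rho_{j-1}}^{\rho_j}\Gamma^i_j(L_t-L_{\rho_{j-1}})\cdot dL_t .
\]
Hence, by \eqref{moments}, \eqref{LB} and Doob's inequality,
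\begin{equation}\label{QV}
\E_\Q\Big[\max_{k\le\bar k}\Big|\sum_{j\le k}\big(\Delta_jL\cdot\Gamma^i_j\Delta_jL-\tr(\Gamma^i_j\Delta_jA)\big)\Big|\Big]\le C\eps R .
\end{equation}
The same holds with the identity matrix in place of $\Gamma^i_j$. This shows that
\begin{equation}\label{small}
\max_{j\le\bar k}\tr\Delta_jA=o(1),\qquad\E_\Q\Big[\sum_{j\le\bar k}|\Delta_jL|^2\Big]\le C .
\end{equation}
By the definition of $\rho_j$ and \eqref{LB}, we have $\eps^2R^2\le|\Delta_jB|^2+\Delta_j\rho\le2|\Delta_jL|^2+C\eps^2+\Delta_j\rho$. Summing over $j\le\bar k$, we obtain for large $R$ that
\begin{equation}\label{count}
\E_\Q[\bar k]\le C(\eps R)^{-2}.
\end{equation}

Next we show that the strategies earn nothing under $\Q$ in the limit. For $j\le\bar k$, the process
\[
m_u:=\eps^{-1}\big(M_{\rho_{j-1}+\eps^2u}/S_{\rho_{j-1}}-\one\big),\qquad 0\le u\le\rho:=\rho^R(B^j),
\]
is a bounded $\Q$-martingale. Writing $M=S(\one+\eps Y)$ with $Y\in K$ and expanding the exponential, we see that $m_u-B^j_u$ is within distance $C\eps R^2$ of $K$. Let $\phi$ be the simple strategy behind $v^i_j$. Since $h(v)\ge y\cdot v$ for $y\in K$,
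\[
v^i_j\le\sum_t\phi_t\cdot(m_\rho-m_{t\wedge\rho})+C\eps R^2D_R,\qquad\text{so}\qquad\E_\Q[v^i_j\mid\calF_{\rho_{j-1}}]\le C\eps R^2D_R .
\]
Split $\sum_{j\le k}v^i_j$ into the sum of these conditional means and a martingale with increments bounded by $2D_R$. Doob's inequality, \eqref{count} and \eqref{slow} give
\begin{equation}\label{gains}
\E_\Q\Big[\max_{0\le k\le\bar k}\eps^2\sum_{j\le k}v^i_j\Big]\le C\eps^3R^2D_R\,\E_\Q[\bar k]+C\eps^2D_R\sqrt{\E_\Q[\bar k]}\le C\eps D_R\longrightarrow0 .
\end{equation}

Replacing $\Delta_jB$ by $\Delta_jL$ in \eqref{defU} and deleting the terms $\eps^2c_iR$ changes $U^i_{k^*}$ by at most $C\eps^2R\,\bar k$. By \eqref{count} this has mean $O(1/R)$. Combining this with \eqref{UJ}, \eqref{QV} and \eqref{gains}, we get
\[
\sum_{j\le k^*}\Big(\tfrac12\tr(\Gamma^i_j\Delta_jA)-H(\Gamma^i_j)\Delta_j\rho\Big)\le J_\eps+o(1).
\]
Compare this sum with the part of the integrals in \eqref{key} over $[0,\zeta]$. They differ only on the interval $[\rho_{k^*},\zeta]$ and on the intervals $[\rho_{j-1},\rho_j]$ that contain a jump of $\Gamma^i$. The number of these intervals is bounded, so the difference is $o(1)$ by \eqref{small}. On $[\zeta,T]$ we have $dA_t=\Sigma\,dt$, and the contribution is nonpositive by \eqref{conj}. This proves \eqref{key}.

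{\it Step 4: Passage to the limit.}
Let $\lambda$ be a positive integer and $\Delta$ a dyadic interval, and write $A(\Delta)$ for the increment of $A$ over $\Delta$. Apply \eqref{key} to the function that equals $2\lambda\,\mathrm{Id}$ on $\Delta$ and zero elsewhere. We get
\[
\tr A(\Delta)\le\lambda^{-1}\big(r+H(2\lambda\,\mathrm{Id})|\Delta|\big)+o(1).
\]
Taking first $\lambda$ and then the dyadic level large, we see that the laws of $A$ under $\Q_n$ are tight in the space of continuous paths on $[0,T]$. So are the laws of $N$, since each coordinate $N^l$ is a Brownian motion run with the clock $A^{ll}$.

Along a subsequence, $(N,A,J_{\eps_n})$ converges in law to a triple, which we denote by $(N,A,J)$. By \cite[Proposition IX.1.17]{JS}, the limit processes $N$ and $NN^\top-A$ are local martingales in the filtration generated by $(N,A)$. Thus $A=\langle N\rangle$. The left-hand side of \eqref{key} is a continuous function of the path $A$. So in the limit it is at most $J$, almost surely and for all $i$. Taking the supremum over the functions $\Gamma^i$ of a given dyadic level and using \eqref{conj}, we obtain
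\[
\sum_\Delta|\Delta|\,G\Big(\frac{A(\Delta)}{|\Delta|}\Big)\le J\le r
\]
for every dyadic partition of $[0,T]$. By Lemma \ref{lem.G}(iv), the sums $\sum_\Delta|A(\Delta)|^2/|\Delta|$ are bounded by a constant. Therefore $A$ is absolutely continuous and its derivative $a$ belongs to $\calV$. Lebesgue's differentiation theorem, the lower semicontinuity of $G$ and Fatou's lemma give $I(a)\le J$. Finally, before the limit we have $\log S=\log S_0+N-\frac12\diag A+O(\eps)$, so $(S,J_{\eps_n})$ converges in law to $(S^{(a)},J)$.
\end{proof}

\subsection{Lower bound}\label{sec:43}

\begin{proof}[Proof of Theorem \ref{thm.4}(ii)]
We approximate $a$ by a control that switches between finitely many cells, build a price process from each cell, and paste these processes together.

{\it Step 1: Reduction to finitely many cells.}
Let $\eta>0$. We claim that there are times $t_j=j\Delta$ with $\Delta=T/n$, a finite set $\mathcal E$ of regular cells, and $\calG_{t_j}$-measurable random elements $\cc_j\in\mathcal E$ such that the control $\tilde a:=\sum_{j<n}a(\cc_j)\ind_{[t_j,t_{j+1})}$ satisfies
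\begin{equation}\label{approx}
\E\int_0^T|\tilde a_t-a_t|\,dt\le\eta,\qquad\Delta\sum_{j<n}e(\cc_j)\le I(a)+\eta\quad\text{a.s.}
\end{equation}
Let $\alpha_0:=\Sigma$, and for $j\ge1$ let $\alpha_j$ be the average of $a$ over $[t_{j-1},t_j]$. The step processes $\sum_{j<n}\alpha_j\ind_{[t_j,t_{j+1})}$ converge to $a$ in $L^1$ as $n\to\infty$, and $\Delta\sum_{j<n}G(\alpha_j)\le I(a)$ by Jensen's inequality. For fixed $n$ the matrices $\alpha_j$ are bounded. Moving them slightly towards $\Sigma$ does not increase $G(\alpha_j)$, and it puts them in a compact set of positive definite matrices. On this set the finite convex function $G$ is continuous. We round to a finite net and apply Lemma \ref{lem.G}(i) at each point of the net. This gives \eqref{approx}.

Since $|\sqrt{\tilde a}-\sqrt a|^2\le C|\tilde a-a|$, we have $S^{(\tilde a)}\to S^{(a)}$ uniformly in probability as $\eta\downarrow0$.

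{\it Step 2: One block.}
Fix $\cc=(\rho,\Q,m)\in\mathcal E$ and $\theta\in(0,1)$, and put $\delta:=\theta\eps$. The cell is closed, so $B_\rho$ has mean zero and covariance $\tau(\cc)a(\cc)$ under $\Q$. Uniformly for $b$ in bounded subsets of $\R^d$,
\[
\E_\Q\big[\exp(\delta B_\rho+\delta^2\rho\,b)\big]=\one+\delta^2\tau(\cc)\big(\tfrac12\diag a(\cc)+b\big)+O(\delta^3).
\]
By the intermediate value theorem in each coordinate, there are vectors $b_\delta\to-\frac12\diag a(\cc)$ for which the left-hand side equals $\one$.

Let $\bar B$ be the concatenation of independent copies of $(B_t)_{t\le\rho}$ under $\Q$, and let $\tau_k$ be the end of the $k$th copy. Let $\bar\rho$ be a constant with $2\le\rho\le\bar\rho$. Define
\[
k_\delta:=\min\{k:\delta^2(\tau_k+\bar\rho)>\Delta\},\qquad s:=\delta^2\tau_{k_\delta}\in(\Delta-\delta^2\bar\rho,\Delta].
\]
Then $k_\delta\le\Delta/\delta^2$, and $\delta^2k_\delta\to\Delta/\tau(\cc)$ a.s. Put $X_t:=\delta\bar B_{t/\delta^2}+b_\delta t$ for $t\le s$. On $[s,\Delta]$ continue $X$ as a Brownian motion with covariance $\Sigma$ and drift $-\frac12\diag\Sigma$. The process $X=X^{\eps,\cc}$ has three properties.

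(a) {\it As $\eps\downarrow0$, $X$ converges in law to $\sqrt{a(\cc)}\,w_t-\frac t2\diag a(\cc)$, $t\le\Delta$, and $\E[\|X\|]$ stays bounded.} This follows from Donsker's theorem and Doob's inequality for the random walk $\bar B_{\tau_k}$, together with the law of large numbers for $\tau_k$. The oscillations of $\bar B$ within the copies are independent, identically distributed and square integrable. So the largest of the first $\Delta/\delta^2$ of them is $o(1/\delta)$ in $L^2$.

(b) {\it For small $\eps$ we have $\E[e^{X_\Delta-X_t}\mid X_u,\,u\le t]\in\one+\eps K$ for all $t\le\Delta$, and $\E[e^{X_\Delta}]=\one$.} Indeed, each complete copy, and any part of the last piece, contributes a factor with conditional mean $\one$. If at time $t$ a copy has run for the time $u$, then by \eqref{regular} its remainder contributes
\[
\E_\Q\big[\exp\big(\delta(B_\rho-B_u)+\delta^2(\rho-u)b_\delta\big)\,\big|\,\calF_u\big]=\one+\theta\eps(m_u-B_u)+O(\eps^2),
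\]
with a deterministic bound on the error. This belongs to $\one+\eps K$ for small $\eps$, because $\theta K$ is a compact subset of the interior of $K$.

(c) {\it The law of $X$ has a density $Z^{\eps,\cc}$ with respect to the law of $(B_t+\mu t)_{t\le\Delta}$ under $\PP$, and $\eps^2\log Z^{\eps,\cc}(X)\to\theta^{-2}\Delta\,e(\cc)$ in $L^1$.} To see this, replace $\Q$ by $\PP$ in the construction of $X$, keeping $b_\delta$. The result is a Brownian motion whose drift is bounded and changes only at $s$. So $Z^{\eps,\cc}(X)$ is the product of $\prod_{k\le k_\delta}Z_k$, where $Z_k$ is $d\Q/d\PP$ evaluated on the $k$th copy, and of a Girsanov factor. The logarithm of the latter is bounded in absolute value by $C(1+\|X\|)$. The variables $\log Z_k$ are independent, identically distributed and integrable, with mean $\Ent(\Q)$. Hence $\delta^2\sum_{k\le k_\delta}\log Z_k\to\Delta\,e(\cc)$ a.s. The convergence holds in $L^1$, because the sums are dominated by the uniformly integrable family $\delta^2\sum_{k\le\Delta/\delta^2}|\log Z_k|$.

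{\it Step 3: Pasting the blocks.}
Extend the space of $a$ by independent uniform random variables $u_0,u_1,\dots$. Let $w^j$ be the increment process of $w$ on $[t_j,t_{j+1}]$. By (a), Strassen's coupling theorem and the transfer theorem \cite[Theorem 6.10]{Ka}, for each $\cc\in\mathcal E$ there is a copy $X^{\eps,\cc,j}$ of $X^{\eps,\cc}$ which is a measurable function of $(w^j,u_j)$ and converges in probability to $\sqrt{a(\cc)}\,w^j_t-\frac t2\diag a(\cc)$. Define $S^\eps_0:=S_0$ and
\begin{gather*}
S^\eps_{t_j+t}:=S^\eps_{t_j}\exp\big(X^{\eps,\cc_j,j}_t\big),\qquad 0\le t\le\Delta,\\
I_\eps:=\eps^2n\log|\mathcal E|+\eps^2\sum_{j<n}\log Z^{\eps,\cc_j}\big(X^{\eps,\cc_j,j}\big).
\end{gather*}
Then $S^\eps\to S^{(\tilde a)}$ in probability. By (c) and \eqref{approx}, $I_\eps$ converges in $L^1$ to a limit that is at most $\theta^{-2}(I(a)+\eta)$.

For a deterministic sequence $\mathbf c\in\mathcal E^n$, let $S^{\eps,\mathbf c}$ be defined as $S^\eps$, with $\mathbf c$ in place of $(\cc_j)$. Its blocks are independent, so its density $Z^{\mathbf c}$ with respect to the law of $S$ is the product of the block densities. Thus $\E[(\Phi/Z^{\mathbf c})(S^{\eps,\mathbf c})]\le\E_\PP[\Phi(S)]$ for $\Phi\ge0$. Since
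\[
\Phi(S^\eps)e^{-I_\eps/\eps^2}\le|\mathcal E|^{-n}\sum_{\mathbf c\in\mathcal E^n}(\Phi/Z^{\mathbf c})(S^{\eps,\mathbf c}),
\]
we obtain \eqref{change}. The process $S^\eps$ always coincides with one of the $S^{\eps,\mathbf c}$, each of which contains a bounded number of regular cells. So $\Q_\eps\ll\PP$ and $\E_{\Q_\eps}[\|S\|]<\infty$.

For $t\in[t_j,t_{j+1})$ let $\mathcal H_t$ be generated by $\calG_{t_j}$, $u_0,\dots,u_{j-1}$ and $(S^\eps_u)_{u\le t}$. This is a filtration. Given $\mathcal H_{t_j}$, the $j$th block has the law of $X^{\eps,\cc_j}$. By (b), $\E[S^\eps_T\mid\mathcal H_t]\in S^\eps_t(\one+\eps K)$. As $K$ is convex, the continuous martingale $M_t:=\E_{\Q_\eps}[S_T\mid\calF_t]$ also satisfies $M_t\in S_t(\one+\eps K)$. For $\gamma\in\calA$, the definition of $h$ and integration by parts give
\[
V^\gamma_t\le\gamma_t\cdot M_t-\int_{[0,t]}M_u\cdot d\gamma_u=\int_0^t\gamma_{u-}\cdot dM_u .
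\]
The right-hand side is a local martingale that is bounded below by the integrable variable $-C(1+\|S\|)$. By Fatou's lemma, $\E_{\Q_\eps}[V^\gamma_T]\le0$.

Finally, $I(a)$ is bounded by Lemma \ref{lem.G}(iv). Letting $\eta\downarrow0$ and $\theta\uparrow1$ sufficiently slowly as $\eps\downarrow0$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm.3}}\label{sec:5}

\subsection{The explicit penalty}

\begin{proof}[Proof of Theorem \ref{thm.3}(i)]
The formula for $G$ is \eqref{conj}. A linear time change shows that $H$ is proportional to $\sigma^2$, so let $\sigma=1$. Fix $\Gamma\ne0$ and put $s:=\calS(\Gamma)$, which has the sign of $\Gamma$. Set
\[
p:=\Gamma(1+s),\qquad z_*:=\sqrt{\Gamma s},\qquad\alpha(z):=\frac{p-z^2}{\Gamma},\qquad y(z):=\int_0^z\Big(\frac1\Gamma-\frac1{p-x^2}\Big)dx
\]
for $|z|\le z_*$. We must show that $2H(\Gamma)=p$. For $|x|\le1$,
\[
\alpha(z_*x)=1+s(1-x^2)>0,\qquad y'(z_*x)=\frac s\Gamma\cdot\frac{1-x^2}{1+s(1-x^2)} .
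\]
Thus $y'>0$ on $(-z_*,z_*)$ and $y'(\pm z_*)=0$, while \eqref{defS} gives $y(\pm z_*)=\pm1$. Also $1-\Gamma y'=1/\alpha$.

Let $u$ be a primitive of $y^{-1}$ on $[-1,1]$. It is bounded, and smooth on $(-1,1)$. At an interior point write $z=u'$. Then $u''=1/y'(z)>\Gamma$, and
\[
\max_{\beta\in\R}\big\{\Gamma\beta^2-u''(\beta-1)^2\big\}=\frac{\Gamma}{1-\Gamma y'(z)}=p-z^2 .
\]
Adding the inequality $2z\psi-\psi^2\le z^2$, we get for all real $\beta$ and $\psi$,
\begin{equation}\label{HJB}
\Gamma\beta^2-\psi^2\le p+u''(\beta-1)^2-2u'\psi .
\end{equation}
Take a cell $\cc$, and rescale space by $\theta\in(0,1)$ and time by $\theta^2$. The new cell has duration $\theta^2\tau(\cc)$ and rates $a(\cc)$ and $e(\cc)/\theta^2$, and in it $Y:=m-B$ stays in $[-\theta,\theta]$. The martingale $m$ is a quotient of It\^o processes. So, in the notation of \eqref{girsanov}, $dm=\beta\,dw$ for some process $\beta$, and $dY=(\beta-1)dw-\psi\,dt$. It\^o's formula for $u(Y)$ and \eqref{HJB} give
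\[
\Gamma a(\cc)-\frac{2e(\cc)}{\theta^2}\le p+\frac{4\sup|u|}{\theta^2\tau(\cc)} .
\]
Letting $\tau(\cc)\to\infty$ and then $\theta\uparrow1$, we get $\Gamma a-2G(a)\le p$ for all $a$. Hence $2H(\Gamma)\le p$.

For the converse, let $Z$ be the stationary solution of $dZ=\Gamma\alpha(Z)dw$ with reflection at $\pm z_*$. Its density is proportional to $\alpha^{-2}$. Since $y'(\pm z_*)=0$ and $y''=-2z/(\Gamma\alpha)^2$, It\^o's formula gives $dy(Z)=(\alpha(Z)-1)dw-Z\,dt$. Put $m:=y(Z_0)+\int_0^\cdot\alpha(Z)dw$. Then
\[
m-\Big(w+\int_0^\cdot Z_t\,dt\Big)=y(Z)\in[-1,1].
\]
By Lemma \ref{lem.G}(iii), $2H(\Gamma)\ge\E[\Gamma\alpha(Z_0)^2-Z_0^2]$. The right-hand side equals $p$, because $p-z_*^2=\Gamma$ and so
\[
\int_0^{z_*}\frac{\Gamma\alpha(z)^2-z^2-p}{\alpha(z)^2}\,dz=\Big[\Gamma z-\frac{\Gamma^2z}{p-z^2}\Big]_0^{z_*}=0 .\qedhere
\]
\end{proof}

\subsection{The call option}

\begin{proof}[Proof of Theorem \ref{thm.3}(ii)]
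Let $a$ attain $q(r)$, and write $X:=S^{(a)}$. For a bounded progressively measurable process $b\ge0$, we can multiply $X$ by the stochastic exponential of $\int\sqrt b\,dw'$, where $w'$ is an independent Brownian motion. The product corresponds to the control $a+b$. By the conditional Jensen inequality the expected payoff does not decrease, and it strictly increases if $b$ is a positive constant. For a constant $b\in(0,1)$, convexity gives $I(a+b)\le I(a)+bI(a+1)\le r+Cb$. Hence $q$ is strictly increasing.

The function $\ell\mapsto\pi(\ell)+r/\ell$ is continuous and tends to infinity as $\ell\downarrow0$. Using large constant controls, we see that its lower limit as $\ell\to\infty$ is at least $S_0$, whereas $q(r)=S_0-\E[X_T\wedge\kappa]<S_0$. So it suffices to prove that $q(r)<\pi(\ell)+r/\ell$ for each $\ell$.

Suppose that this fails for some $\ell$. Then
\[
\pi(\ell)\ge\E[f(X)-I(a)/\ell]\ge q(r)-r/\ell\ge\pi(\ell).
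\]
Hence $a$ is optimal for $\pi(\ell)$, and $I(a)=r$ almost surely. We derive a contradiction from three perturbations of $a$.

{\it Step 1: A lower bound on $a$.}
Take $b=(\sigma^2-a)^+$ above. Since $G$ vanishes only at $\sigma^2$, optimality forces $a\ge\sigma^2$ almost everywhere.

{\it Step 2: An upper bound on $a$ up to time $T/2$.}
By Lemma \ref{lem.G}(iv), we can fix $\lambda>1$ and $c>0$ such that $\lambda G(x/\lambda)-G(x)\le C-cx^2$ for all $x\ge0$. Let $t\le T/2$, $0<\eta\le T/(4\lambda)$ and $D\in\calG_t$. On $D$, run the piece of $X$ on $[t,t+\eta]$ at the speed $1/\lambda$, and then run the piece on $[t+\eta,T]$ at the speed
\[
1+\delta:=\frac{T-t-\eta}{T-t-\lambda\eta},\qquad 0\le\delta\le\frac{4\lambda\eta}T\le1 .
\]
This time change consists of stopping times. It defines a control in $\calV$ and leaves the terminal value unchanged. By convexity, $G((1+\delta)x)\le G(x)+\delta G(2x)$, and $I(2a)$ is bounded. So on $D$ the penalty changes by
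\[
\int_t^{t+\eta}\big(\lambda G(a_u/\lambda)-G(a_u)\big)du+\int_{t+\eta}^T\Big(\frac{G((1+\delta)a_u)}{1+\delta}-G(a_u)\Big)du\le\int_t^{t+\eta}(C_1-ca_u^2)\,du,
\]
with $C_1$ independent of $t$, $\eta$ and $D$. By optimality the expected change is nonnegative. Thus $\int_0^\cdot(C_1-ca_u^2)du$ is a submartingale on $[0,T/2]$. It is continuous and of finite variation, hence nondecreasing. We conclude that $a$ is essentially bounded on $[0,T/2]$.

{\it Step 3: The unused penalty.}
Fix $t$ and $D\in\calG_t$, and on $D$ replace $a$ by $\sigma^2$ after time $t$. On $D$ this lowers the penalty by $r-\int_0^tG(a_u)du$. It lowers the expected payoff by at most $\E[X_T\ind_D]=\E[X_t\ind_D]$. By optimality and continuity,
\[
r-\int_0^tG(a_u)\,du\le\ell X_t\qquad\text{for all }t\le T,\quad\text{a.s.}
\]
By Step 2, there is a deterministic $t_0>0$ such that $X\ge r/(2\ell)$ on $[0,t_0]$ almost surely.

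On the other hand, Step 1 gives $\int_0^{t_0}a_u\,du\ge\sigma^2t_0$. By the Dambis--Dubins--Schwarz theorem, at the time when $\int_0^\cdot a_u\,du$ reaches $\sigma^2t_0$, the variable $\log X$ is Gaussian with variance $\sigma^2t_0$. It is therefore unbounded from below. This contradiction proves \eqref{gap}.
\end{proof}

\end{document}
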